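\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\lto}{\multimap}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\LL}{\mathbf{LL}}
\newcommand{\ILL}{\mathbf{ILL}}
\newcommand{\MELL}{\mathbf{MELL}}
\newcommand{\rep}[1]{^{\langle #1\rangle}}

\title{A Dichotomy for Constant-Only Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanovich proved that Linear Logic stays hard when all its literals are
replaced by one literal, by the constant $\bot$, or, in the presence of
$\otimes$ and $\parr$, by the constant $\one$. We classify the
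constant-only fragment for \emph{every} set of connectives and constants
that contains linear implication. If the set lies within one of five
explicit sets, the fragment has at most three formulas up to equivalence.
Otherwise it is exactly as hard as the same fragment with literals:
\begin{enumerate}[(a)]
\item NP-complete without additive connectives and exponentials;
\item PSPACE-complete with additive connectives but no exponentials;
\item equivalent to Multiplicative-Exponential Linear Logic with
      exponentials but no additive connectives;
\item undecidable with both.
\end{enumerate}
The same classification holds for Intuitionistic Linear Logic. Its
variable-free fragment is thus undecidable, already over
$\{\lto,\with,\oc,\top\}$. Without implication the dichotomy is false,
unless $\mathrm{P}=\mathrm{NP}$. The encodings rest on fixed
substitutions, whose fairness we prove by computing in explicit
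commutative monoids.
\end{abstract}

\section{Introduction and Summary}

Girard's propositional Linear Logic $\LL$~\cite{Gir87} has the
connectives and constants
\[
 \otimes,\ \parr,\ \lto,\ \with,\ \oplus,\ \oc,\ \wn,\qquad
 \one,\ \bot,\ \top,\ \zero .
\]
We call any subset $\sigma$ of these a \emph{signature}. We write
$\LL(\sigma)$ for the derivability problem for two-sided sequents built
from positive literals by means of~$\sigma$. The problems $\LL^1(\sigma)$
and $\LL^0(\sigma)$ are its restrictions to one literal and to no
literals. For Intuitionistic Linear Logic $\ILL$, whose signature is
$\{\otimes,\lto,\with,\oplus,\oc,\one,\top,\zero\}$, we use the same
notation. All reductions are polynomial-time many-one reductions.

With an unlimited supply of literals there are four familiar levels.
The multiplicative fragment is NP-complete~\cite{KanHorn}. The
multiplicative-additive fragment is PSPACE-complete, and $\LL$ itself is
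undecidable~\cite{LMSS}. The fragment
$\MELL=\LL(\otimes,\parr,\lto,\oc,\wn,\one,\bot)$ encodes Petri net
reachability, so it is Ackermann-hard~\cite{CO,Ler}. Its decidability
follows from the recent work of Bizi\`ere, Leroux and Sutre~\cite{BLS}
together with~\cite{GGS}. Accordingly, we say that a problem has
\emph{full complexity for $\sigma$} if it is
\begin{enumerate}[(1)]
\item NP-complete, when $\sigma$ contains none of $\with,\oplus,\oc,\wn$;
\item PSPACE-complete, when $\sigma$ contains $\with$ or $\oplus$, but
      neither $\oc$ nor $\wn$;
\item equivalent to $\MELL$, when $\sigma$ contains $\oc$ or $\wn$, but
      neither $\with$ nor $\oplus$;
\item equivalent to the whole of $\LL$, when $\sigma$ contains one of
      $\with,\oplus$ and one of $\oc,\wn$.
\end{enumerate}

Earlier work on small numbers of literals includes the following.
\begin{enumerate}[(a)]
\item Lincoln and Winkler~\cite{LW} proved that constant-only
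      multiplicative Linear Logic is NP-complete.
\item Kanovich~\cite{Kan94} treated three bases: $\{\lto\}$ with one
      literal, and $\{\lto,\bot\}$ and $\{\otimes,\parr,\lto,\one\}$ with
      none. Each base is NP-complete. It becomes PSPACE-complete with
      $\with$, simulates $\ILL(\otimes,\lto,\oc)$ with $\oc$, and is
      undecidable with both. He also noted that
      $\LL^0(\otimes,\lto,\one)$ is trivial.
\item In~\cite{Kan95} he announced independent families of formulas built
      from neutrals, with applications to commutative and non-commutative
      Linear Logic.
\end{enumerate}
The idea of replacing literals by independent constant-only formulas
comes from this work.

The constant-only hardness results of~\cite{LW,Kan94} all use $\bot$
or~$\parr$, and there are reasons to expect triviality when both are
missing. Over $\{\otimes,\lto,\with,\oplus,\oc,\one\}$ every constant-only
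formula is equivalent to $\one$. Over $\{\otimes,\lto,\with,\oplus,\top\}$
every such formula is equivalent to $\top$. In ordinary intuitionistic
logic, variable-free formulas reduce to two truth values. We show that
this expectation is wrong, and we find the exact boundary.

\begin{theorem}\label{tOne}
If $\sigma$ contains $\lto$, then $\LL^1(\sigma)$ and $\LL(\sigma)$ have
full complexity for~$\sigma$.
\end{theorem}

\begin{theorem}[Dichotomy]\label{tMain}
Let $\sigma$ be any signature that contains $\lto$.
\begin{enumerate}[\rm(1)]
\item Suppose that $\sigma$ is included in one of
\[
\begin{array}{ll}
\tau_0=\{\lto,\with,\oplus,\otimes,\parr,\oc,\wn\}, &
\tau_1=\{\lto,\with,\oplus,\otimes,\oc,\one\},\\
\tau_2=\{\lto,\with,\oplus,\otimes,\parr,\wn,\top\}, &
\tau_3=\{\lto,\with,\oplus,\otimes,\parr,\top,\zero\},\\
\tau_4=\{\lto,\with,\oplus,\one,\top\}.
\end{array}
\]
Then there are at most three constant-only $\sigma$-formulas up to
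equivalence, and $\LL^0(\sigma)$ is decidable in polynomial time.
\item In every other case $\LL^0(\sigma)$ has full complexity
      for~$\sigma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{tILL}
For signatures of $\ILL$, Theorems~\ref{tOne} and~\ref{tMain} also hold
for the problems $\ILL(\sigma)$, $\ILL^1(\sigma)$ and $\ILL^0(\sigma)$.
\end{theorem}

Theorem~\ref{tOne} and the signatures containing $\bot$ are mostly
Kanovich's results, completed by the known negative translation. We
reprove them along the way. To our knowledge, the classification and the
following instances of it are new.
\begin{enumerate}[(a)]
\item \emph{The unit-only results need no $\otimes$.} The problem
      $\LL^0(\lto,\parr,\one)$ is NP-complete, and adding $\with$,
      $\oc$, or both gives the other three levels.
\item \emph{The exponential $\wn$ can replace all of $\otimes,\parr,\oc$.}
      The problem $\LL^0(\lto,\wn,\one)$ is equivalent to $\MELL$, and
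      $\LL^0(\lto,\with,\wn,\one)$ is undecidable.
\item \emph{The constant $\top$ alone suffices, even intuitionistically.}
      The problem $\ILL^0(\lto,\oc,\top)$ is equivalent to $\MELL$, and
      $\ILL^0(\lto,\with,\oc,\top)$ is undecidable. Here $\zero$ may
      replace $\top$, and $\oplus$ may replace $\with$.
\item The problems $\ILL^0(\lto,\otimes,\one,\top)$ and
      $\ILL^0(\lto,\one,\zero)$ are NP-complete. They become
      PSPACE-complete with $\with$ or $\oplus$.
\end{enumerate}

One would like the dichotomy to hold for all signatures. It does not,
unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}\label{pSharp}
For $\sigma=\{\otimes,\oplus,\bot\}$ there are infinitely many
inequivalent constant-only formulas, and $\LL(\sigma)$ is NP-hard, but
$\LL^0(\sigma)$ is decidable in polynomial time.
\end{proposition}

We do not classify the signatures without $\lto$, and we do not determine
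the exact complexity of $\MELL$.

The argument has three steps.
\begin{enumerate}[(a)]
\item We translate Linear Logic into \emph{normalized} formulas, which
      have a complete semantics in subsets of commutative monoids
      (Sections~\ref{sNorm} and~\ref{sFrames}).
\item We replace literals by fixed formulas, prove that this is fair, and
      deduce the theorems (Section~\ref{sEnc}). For example, the formulas
      \[ (\one\parr\cdots\parr\one)\lto(\one\parr\cdots\parr\one)\lto\one,\]
      with $i$ units in each bracket, act as distinct literals for
      $i=2,3,\dots$
\item Fairness depends on four lemmas. Each of them multiplies a given
      countermodel by an explicit monoid (Section~\ref{sKey}).
\end{enumerate}

\section{Normalized Formulas}\label{sNorm}

We use the standard sequent calculi, with cut elimination. \emph{Affine
logic} is $\LL$ with unrestricted weakening. Implication associates to
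the right, and $A\equiv B$ means that $A\vdash B$ and $B\vdash A$ are
derivable. As in~\cite{Kan94}, $A^k$ and $A^{[k]}$ are the $k$-fold
$\otimes$ and $\parr$ of $A$, and $A\rep{k}\lto B$ stands for
$A\lto\cdots\lto A\lto B$ with $k$ copies of $A$.

\begin{lemma}[Schellinx~\cite{Sch}]\label{lCons}
A sequent of $\ILL$ that does not contain $\zero$ is derivable in $\LL$
if and only if it is derivable in $\ILL$.
\end{lemma}

\begin{proof}
Take a cut-free $\LL$-derivation. Every formula in it is classically true
when all literals are true. Hence no sequent in it has an empty
right-hand side. Going upwards from the end-sequent, we see that every
sequent has exactly one formula on the right.
\end{proof}

\begin{lemma}\label{lTop}
In $\LL$ and in $\ILL$, derivability reduces to derivability of sequents
without $\top$ and $\zero$. The reduction may introduce $\oc$, but it
introduces neither $\with$ nor $\oplus$.
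\end{lemma}

\begin{proof}
Consider a sequent $\Gamma\vdash\Delta$. In the case of $\LL$, first
replace $\zero$ by $\top\lto\bot$. Take fresh literals $t,f$, and let a
prime denote the replacement of $\top$ by $t$ and of $\zero$ by $f$. Let
$H$ consist of $t$ and, for every subformula $B$ of the sequent, of
\[
\begin{array}{ll}
 B'\lto t\lto t,\quad t\lto(t\parr B') & \text{in the case of }\LL,\\
 B'\lto t\lto t,\quad B'\lto f\lto f,\quad f\lto B'
   & \text{in the case of }\ILL .
\end{array}
\]
We claim that $\Gamma\vdash\Delta$ is derivable exactly when
$\oc H,\Gamma'\vdash\Delta'$ is.

In a cut-free derivation of $\Gamma\vdash\Delta$, prime all formulas and
add $\oc H$ to every left-hand side. The axioms for $\top$ and $\zero$
involve only subformulas, so they become derivable from $\oc H$. The
other rules remain admissible. Conversely, substitute $\top$ for $t$ and
$\zero$ for $f$. All members of $H$ become derivable and can be cut.
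\end{proof}

Call a formula \emph{basic} if it is built from the literals
$q_3,q_4,\dots$ by $\lto,\bot,\with,\oc$. The De Morgan laws turn any
sequent without $\top,\zero$ into an equiderivable basic formula of
linear size. That formula contains $\with$ only if the sequent has an
additive connective, and $\oc$ only if it has an exponential.

Derivability of basic formulas is therefore NP-hard over
$\{\lto,\bot\}$ and PSPACE-hard over $\{\lto,\bot,\with\}$, since the hard
Horn sequents of~\cite{KanHorn} have no additive constants. The same two
bounds hold for affine derivability, by~\cite{LMSS} and
by~\cite{HT,Das} respectively. (In affine logic $\top\equiv\one$ and
$\zero\equiv\bot$.) By Lemma~\ref{lTop}, derivability of basic formulas
is as hard as $\MELL$ over $\{\lto,\bot,\oc\}$, and as hard as $\LL$ over
$\{\lto,\bot,\with,\oc\}$.

\begin{definition}
\emph{Normalized} formulas are given by the grammar
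\[
 F\ ::=\ \text{literal}\ \mid\ F\lto F\ \mid\ F\with F\ \mid\
 (F\oplus F)\lto F\ \mid\ \oc F\lto F .
\]
\end{definition}

This is essentially the language of Hodas and Miller~\cite{HM}. We reach
it by a version of the negative translation with a fresh answer
literal~\cite{CCP,Lau}.

\begin{definition}\label{dTrans}
Put $\neg F=F\lto q_2$. For a basic formula $A$ define a normalized
formula $A^\bullet$ by
\[
 q_i^\bullet=\neg\neg q_i,\qquad \bot^\bullet=q_2,\qquad
 (A\lto B)^\bullet=A^\bullet\lto B^\bullet,\qquad
 (\oc A)^\bullet=\neg\neg\,\oc A^\bullet .
\]
For $(A\with B)^\bullet$ take either $A^\bullet\with B^\bullet$ or
$\neg(\neg A^\bullet\oplus\neg B^\bullet)$, according to which additive
connective we want to use.
\end{definition}

\section{Frames and Their Models}\label{sFrames}

Let $M$ be a commutative monoid with unit $e$. For $X,Y\subseteq M$ put
\[
 XY=\{xy: x\in X,\ y\in Y\},\qquad X\lto Y=\{m: mX\subseteq Y\}.
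\]
Then $X\lto Y\lto Z=XY\lto Z$. A set $X$ is an \emph{ideal} if
$MX\subseteq X$. If $X$ or $Y$ is an ideal, so is $X\lto Y$. In each
semantics below, a formula is \emph{true} if its value contains $e$.

\begin{definition}
A \emph{frame} is a pair $(M,J)$, where $J$ is a submonoid of $M$
consisting of idempotents. A set $X$ is \emph{stable} if $JX\subseteq X$.
Given stable values for the literals, every normalized formula $F$
receives a stable value $[F]$:
\begin{align*}
 [F\lto G]&=[F]\lto[G], & [(F\oplus G)\lto H]&=([F]\cup[G])\lto[H],\\
 [F\with G]&=[F]\cap[G], & [\oc F\lto G]&=([F]\cap J)\lto[G].
\end{align*}
We call $F$ \emph{valid} if it is true in all frames for all stable values
of the literals. We call it \emph{valid on ideals} if it is true whenever
these values are ideals.
\end{definition}

A frame can be enriched in two ways so as to interpret more formulas.

\paragraph{Phase models.}
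Choose a stable set $\bot$, the \emph{pole}, and put $X^\bot=X\lto\bot$.
Literals are interpreted by \emph{facts}, that is, by sets $X$ with
$X=X^{\bot\bot}$. Implication is as above, $\with$ is intersection, and
\[
\begin{array}{lll}
X\otimes Y=(XY)^{\bot\bot}, & X\parr Y=X^\bot\lto Y, &
X\oplus Y=(X\cup Y)^{\bot\bot},\\
\oc X=(X\cap J)^{\bot\bot}, & \wn X=(X^\bot\cap J)^\bot, &
\one=\bot^\bot,\quad \top=M,\quad \zero=M^\bot .
\end{array}
\]
We use two standard theorems~\cite{Gir87,Gir95,Laf}. A formula is
derivable in $\LL$ if and only if it is true in all phase models. A
formula without exponentials is derivable in affine logic if and only if
it is true in all phase models whose pole is an ideal.

\paragraph{Intuitionistic models.}
Choose a submonoid $E\supseteq J$. Literals are interpreted by sets $X$
with $EX\subseteq X$. Implication is as above, the connectives
$\otimes,\with,\oplus$ are product, intersection and union, and
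\[
 \one=E,\qquad \top=M,\qquad \oc X=E(X\cap J).
\]
If $A_1,\dots,A_n\vdash C$ is derivable in $\ILL$ without $\zero$, then
the values satisfy $EA_1\cdots A_n\subseteq C$. This is an induction on
the derivation. Weakening uses $J\subseteq E$, contraction uses
idempotence, and promotion uses that $J$ is a submonoid. By
Lemma~\ref{lCons}, \emph{every $\zero$-free formula of $\ILL$ that is
derivable in $\LL$ is true in all intuitionistic models.}

\begin{lemma}\label{lAgree}
In a phase model, and in an intuitionistic model, the value of a
normalized formula $F$ is $[F]$.
\end{lemma}

\begin{proof}
In both cases the values of literals are stable. If $Y$ is a fact, then
$X^{\bot\bot}\lto Y=X\lto Y$. If $EY\subseteq Y$, then
$EX\lto Y=X\lto Y$. Now use induction on $F$.
\end{proof}

\begin{theorem}[Completeness]\label{tCompl}
A normalized formula is derivable in $\LL$ if and only if it is valid.
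\end{theorem}

\begin{proof}
A valid formula is true in all phase models by Lemma~\ref{lAgree}, so it
is derivable. A derivable formula is true in the intuitionistic models
with $E=J$, so it is valid by the same lemma.
\end{proof}

\begin{theorem}\label{tNeg}
A basic formula $A$ is derivable in $\LL$ if and only if $A^\bullet$ is.
If $A$ does not contain $\oc$, then $A$ is derivable in affine logic if
and only if $A^\bullet$ is valid on ideals.
\end{theorem}

\begin{proof}
Take a frame and stable values $P_i$ for the $q_i$. Form the phase model
with pole $P_2$ in which $q_i$ has the value $P_i^{\bot\bot}$ for
$i\geq3$. By induction, the value of $A$ in this model is $[A^\bullet]$.
For the second translation of $\with$, use
$(X^\bot\cup Y^\bot)^\bot=X\cap Y$ for facts $X,Y$.

Every phase model arises in this way. The models whose pole is an ideal
are exactly those that arise from ideals $P_i$, because all their facts
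are ideals. It remains to apply the two phase completeness theorems and
Theorem~\ref{tCompl}.
\end{proof}

\section{The Main Encoding}\label{sEnc}

Table~\ref{tab} lists the formulas that will replace the literals
$q_2,q_3,\dots$ We write $F[B_i]$ for the result of substituting $B_i$ for
$q_i$ in $F$, for all $i\geq2$. Since $\bot\lto A\equiv\one\parr A$, we
have $c_k(\bot)\equiv\one^{[k]}$. Hence $\gamma_i\equiv\varphi_i(\bot)$.

\begin{table}[ht]
\[
\begin{array}{|ll|}
\hline
 c_k(A)=A\rep{k}\lto A &
 \varphi_i(A)=c_i(A)\lto c_i(A)\lto c_1(A)\\[2pt]
 \gamma_i=\one^{[i]}\lto\one^{[i]}\lto\one &
 \chi=c_2(\bot)\lto c_2(\bot)\lto c_4(\bot)\\
\hline
 u=\top\lto\one & K_0=\oc u\\
 K_1=u\lto u\lto K_0 & K_2=u\lto K_0\\
 K_3=\oc K_2\lto K_0 &
 \rho=(\oc K_1\lto\oc K_2)\lto(\oc K_1\lto\oc K_3)\lto\one\\
\hline
 \alpha_i=u\rep{i}\lto u^{2i} & \psi_i=\alpha_i\lto\alpha_i\lto u\\[2pt]
 \alpha'_i=u\rep{i}\lto(u\rep{2i}\lto\zero)\lto\zero &
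 \psi'_i=\alpha'_i\lto\alpha'_i\lto u\\
\hline
\end{array}
\]
\caption{The encoding formulas $(k\geq1,\ i\geq2)$.}\label{tab}
\end{table}

To show that a substitution instance is not derivable, we carry a
countermodel over to a larger monoid.

\begin{definition}
An \emph{extension} of a frame $(M,J)$ is a frame of the form
$(M\times N,\,J\times\Phi)$, where $(N,\Phi)$ is a frame, together with a
submonoid $N_0\subseteq N$ whose complement is an ideal of $N$. The unit
of $N$ is written $1$. The \emph{lift} of a set $X\subseteq M$ is
\[
 X^*=(X\times N_0)\ \cup\ \bigl(M\times(N\setminus N_0)\bigr).
\]
\end{definition}

\begin{lemma}\label{lLift}
Lifts of stable sets are stable. If the values of all literals are
replaced by their lifts, then the value of a normalized formula $F$
becomes $[F]^*$. In particular, $F$ is true after lifting if and only if
it was true before.
\end{lemma}

\begin{proof}
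A product lies in $N_0$ exactly when both factors do. This gives
stability. It also shows that $Z\lto Y^*=(X\lto Y)^*$ whenever
$Z\cap(M\times N_0)=X\times N_1$ for some non-empty $N_1\subseteq N_0$.
This applies to $Z=X^*$. It applies to $Z=X^*\cap(J\times\Phi)$ as well,
with $X\cap J$ in place of $X$ and $N_1=\Phi\cap N_0$. Finally, lifting
commutes with union and intersection.
\end{proof}

The next four lemmas say that the encoding formulas can take arbitrary
lifted values. They are proved in Section~\ref{sKey}.

\begin{lemma}\label{lPhi}
Let $P_2,P_3,\dots$ be stable sets in a frame $(M,J)$. There are an
extension and a stable set $R$ in it such that $[\varphi_i(p)]=P_i^*$ for
all $i\geq2$ when $p$ has the value $R$. In this extension,
$J\times\Phi$ includes no non-empty ideal.
\end{lemma}

\begin{lemma}\label{lChi}
Let $P$ be a stable set in a frame $(M,J)$. Some extension carries a phase
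model in which $\wn\one=\bot$ and $\chi$ has the value $P^*$.
\end{lemma}

\begin{lemma}\label{lRho}
Let $P$ be a stable set in a frame $(M,J)$, and suppose that $J$ includes
no non-empty ideal. Some extension carries an intuitionistic model in
which $\rho$ has the value $P^*$.
\end{lemma}

\begin{lemma}\label{lPsi}
Let $P_2,P_3,\dots$ be ideals of $M$. Some extension of $(M,\{e\})$
carries an intuitionistic model in which $\psi_i$ has the value $P_i^*$
for all $i\geq2$.
\end{lemma}

For formulas $B$ and $G$, let $B^G$ be obtained from $B$ by replacing
$\bot$ with $\wn G$ and, recursively, each subformula $\oc D$ with
$\wn(D\lto\wn G)\lto\wn G$.

\begin{theorem}[Fairness]\label{tFair}
Let $F$ be a normalized formula in the literals $q_2,q_3,\dots$ If one of
the following formulas is derivable in $\LL$, then all of them are:
\begin{enumerate}[\rm(a)]
\item $F$;
\item $F[\varphi_i(p)]$;
\item $F[\gamma_i]$, or equivalently $F[\varphi_i(\bot)]$;
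\item $F[\varphi_i(\rho)]$;
\item $(B^G\lto\wn G)\lto\wn G$, where $B=F[\varphi_i(\chi)]$ and $G$ is
      either $\one$ or $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $F$ is derivable. Then so are its substitution instances
(b), (c), (d) and~$B$. For (e), put $H=\oc(G\lto\bot)$, so that
$\wn G\equiv H\lto\bot$. We have $H\vdash\wn G\lto\bot$ and
$H\vdash\bot\lto\wn G$. Because $H$ begins with $\oc$, formulas that are
equivalent under the hypothesis $H$ are interchangeable under $H$ in every
context. This follows by induction on the context, using contraction and
promotion. Since $\oc D\equiv\wn(D\lto\bot)\lto\bot$, we obtain
$H\vdash B^G$. Therefore $H,\ B^G\lto\wn G\vdash H\lto\bot$. Contracting
$H$ gives $B^G\lto\wn G\vdash\wn G$, which is (e).

Now suppose that $F$ is not derivable. By Theorem~\ref{tCompl} it is false
in some frame. By Lemmas~\ref{lPhi} and~\ref{lLift}, the normalized
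formula $F_1=F[\varphi_i(p)]$ is false in an extension $\mathcal M$, with
$p$ taking a stable value $R$. We use Lemma~\ref{lAgree} throughout.

\emph{Items} (b) \emph{and} (c). The formula $F_1$ is not valid, so it is
not derivable. Taking $R$ as the pole on $\mathcal M$ gives a phase model
in which $F[\varphi_i(\bot)]$ is false.

\emph{Item} (d). Apply Lemma~\ref{lRho} to $\mathcal M$ and $R$. The
formula $F[\varphi_i(\rho)]$ has the value that $F_1$ takes at $p=R^*$.
By Lemma~\ref{lLift} it is false in this intuitionistic model, so it is
not derivable in $\LL$.

\emph{Item} (e). Apply Lemma~\ref{lChi} to $\mathcal M$ and $R$, and give
$p$ the value $\one$. By Lemma~\ref{lLift}, $B$ is false in this phase
model. Since $\wn G=\bot$ there, $B^G$ and formula (e) have the same value
as $B$.
\end{proof}

\begin{theorem}[Affine fairness]\label{tAff}
Let $F$ be a normalized formula in $q_2,q_3,\dots$ without $\oc$. If $F$
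is valid on ideals, then $F[\psi_i]$ and $F[\psi'_i]$ are derivable in
$\ILL$. Otherwise neither is derivable in $\LL$.
\end{theorem}

\begin{proof}
Suppose that $F$ is valid on ideals. In a phase model the value of
$\top\lto q_i$ is an ideal, so $F[\top\lto q_i]$ is true. Hence this
formula is derivable in $\LL$, and by Lemma~\ref{lCons} in $\ILL$. Both
$\psi_i$ and $\psi'_i$ have the shape $A\lto A\lto\top\lto\one$. As
$\top\otimes\top\equiv\top$, in $\ILL$ we have
$\top\lto\psi_i\equiv\psi_i$ and $\top\lto\psi'_i\equiv\psi'_i$.
Substitution gives the first claim.

Suppose that $F$ is false for some ideals $P_i$. Since $F$ has no $\oc$,
we may take $J=\{e\}$. By Lemmas~\ref{lPsi}, \ref{lLift} and~\ref{lAgree},
$F[\psi_i]$ is false in an intuitionistic model. So it is not derivable in
$\LL$.

It remains to see that $\psi'_i\equiv\psi_i$ in $\LL$. In a phase model,
every ideal $Z$ satisfies $Z\lto\zero=(ZM)^\bot=Z^\bot$, and $Z^\bot$ is
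again an ideal. The value of $u^{2i}$ is an ideal and a fact. Hence
$(u^{2i}\lto\zero)\lto\zero\equiv u^{2i}$, and so
$\alpha'_i\equiv\alpha_i$.
\end{proof}

\begin{corollary}
Theorems~\ref{tOne}, \ref{tMain} and~\ref{tILL} hold.
\end{corollary}

\begin{proof}
\textbf{Upper bounds.} Without exponentials, cut-free derivations have
linear height. If $\with$ and $\oplus$ are absent too, they have linearly
many inferences. This gives membership in PSPACE and NP respectively, for
both $\LL$ and $\ILL$. With exponentials, Lemmas~\ref{lTop}
and~\ref{lCons} give a reduction to $\LL$. It is a reduction to $\MELL$
if $\with$ and $\oplus$ are absent.

\medskip\noindent\textbf{The five small signatures.} Let $\sigma$ be
included in some $\tau_j$. Over $\tau_0$ there are no constant-only
formulas. Up to equivalence, the sets
\[
 \{\one\},\qquad\{\top\},\qquad\{\zero,\top\},\qquad\{u,\one,\top\}
\]
are closed under $\tau_1,\tau_2,\tau_3,\tau_4$ respectively. In the third
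case the connectives act as the Boolean ones. In the fourth case we have
$u\vdash\one\vdash\top$, which handles $\with$ and $\oplus$, and
\[
 \one\lto A\equiv A,\qquad
 A\lto\top\equiv u\lto\one\equiv u\lto u\equiv\top,\qquad
 \top\lto\one\equiv\top\lto u\equiv u .
\]

Evaluate every formula of a given sequent accordingly, and delete $\one$
on the left. The resulting sequent is derivable in each of these cases:
\begin{enumerate}[(i)]
\item it has $\zero$ on the left or $\top$ on the right;
\item it has $u$ on the left, and $\one$ or $u$ on the right;
\item it is $\vdash\one$.
\end{enumerate}
In (ii), the premise $\top$ of $u$ absorbs all the other formulas. In no
other case is the sequent derivable. Indeed, if its right-hand side is
empty, it is classically false. Otherwise, after the invertible right rule
for $\lto$ has been applied to each $u$, it has only $\top$ on the left
and only $\one$ or $\zero$ on the right. No cut-free rule then applies.
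This argument works in $\ILL$ too.

\medskip\noindent\textbf{Lower bounds.} Consider basic formulas $A$ over
$\{\lto,\bot\}$, allowing also $\with$ if $\sigma$ has an additive
connective, and $\oc$ if $\sigma$ has an exponential. By
Section~\ref{sNorm}, their derivability is hard for the level of $\sigma$.
If $\sigma$ has no exponential, so is their affine derivability. Put
$F=A^\bullet$, using an additive connective from $\sigma$ if one is
needed. Theorem~\ref{tNeg} reduces the problem for $A$ to the
corresponding problem for $F$. We number the literals of $A$
consecutively. Each formula substituted for $q_i$ has size $O(i)$, so all
the encodings below are computable in polynomial time.

For $\LL^1(\sigma)$, use Theorem~\ref{tFair}(e) with $G=p$ if
$\wn\in\sigma$, and Theorem~\ref{tFair}(b) otherwise.

For $\LL^0(\sigma)$, assume that $\sigma$ is included in no $\tau_j$. We
take the first of the following cases that applies.

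\smallskip\noindent\textbf{Case 1.} $\wn\in\sigma$. Then $\one$ is
expressible, as itself, as $\bot\lto\bot$, as $\wn\zero\lto\wn\zero$, or
as $\oc\top$. For otherwise $\sigma\subseteq\tau_0$ or
$\sigma\subseteq\tau_2$. Use Theorem~\ref{tFair}(e) with $G=\one$.

\smallskip\noindent\textbf{Case 2.} $\bot\in\sigma$, or both $\one$ and
$\parr$ belong to $\sigma$. Use Theorem~\ref{tFair}(c).

\smallskip\noindent\textbf{Case 3.} $\oc\in\sigma$. Then $\sigma$ contains
$\top$ or $\zero$, for otherwise $\sigma\subseteq\tau_0$ or
$\sigma\subseteq\tau_1$. Use Theorem~\ref{tFair}(d), writing $\one$ as
$\oc\top$ and, if necessary, $\top$ as $\zero\lto\zero$.

\smallskip\noindent\textbf{Case 4.} None of the above. Since
$\sigma\not\subseteq\tau_3$, we have $\one\in\sigma$, and hence
$\parr\notin\sigma$. If $\zero\in\sigma$, use $F[\psi'_i]$ and
Theorem~\ref{tAff}, writing $\top$ as $\zero\lto\zero$. If
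$\zero\notin\sigma$, then $\sigma\not\subseteq\tau_1$ gives
$\top\in\sigma$, and $\sigma\not\subseteq\tau_4$ gives $\otimes\in\sigma$.
Use $F[\psi_i]$ and Theorem~\ref{tAff}.

\smallskip
For signatures of $\ILL$, only Theorem~\ref{tFair}(b) and Cases~3 and~4
occur. Lemma~\ref{lCons} applies to formulas (b) and (d), and
Theorem~\ref{tAff} covers both logics. The equivalences
$\one\equiv\oc\top$ and $\top\equiv\zero\lto\zero$ hold in $\ILL$. So the
same reductions prove the lower bounds of Theorem~\ref{tILL}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pSharp}]
Put $S(\bot)=\{1\}$, $S(A\otimes B)=S(A)+S(B)$ and
$S(A\oplus B)=S(A)\cup S(B)$. By distributivity, $A$ is equivalent to the
$\oplus$-sum of the $\bot^k$ with $k\in S(A)$.

The sequent with $k$ copies of $\bot$ on the left and $B_1,\dots,B_n$ on
the right is derivable if and only if
\[
 k-1=\textstyle\sum_j(l_j-1)\quad\text{for some } l_j\in S(B_j).
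\]
Necessity is an induction on cut-free derivations. For sufficiency, start
from $\bot\vdash\bot,\dots,\bot$ with $n$ copies on the right. Apply the
right rule for $\otimes$, with the other premise $\bot\vdash\bot$, a total
of $k-1$ times, and then use $\bot^{l_j}\vdash B_j$. In particular, the
formulas $\bot^k$ are pairwise inequivalent.

A sequent $A_1,\dots,A_m\vdash B_1,\dots,B_n$ is derivable exactly when
this condition holds for every $k\in S(A_1)+\cdots+S(A_m)$. All numbers
involved are bounded by the length of the sequent, so the test takes
polynomial time.

With literals, identify subsets $X_1,\dots,X_m$ of $\{p_1,\dots,p_n\}$
with tensor products. The sequent
$p_1,\dots,p_n,q^m\vdash\bigotimes_j\bigl((q\otimes X_j)\oplus q\bigr)$
is derivable if and only if some of the $X_j$ form an exact cover.
\end{proof}

\section{Proofs of the Key Technical Lemmas}\label{sKey}

The four constructions share one pattern. The encoding formula has the
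value $W\lto R$, where $W$ is a product of premises. The monoid $N$ is
chosen so that $W$ tests membership in $R$ at a special place, where we
store the prescribed set. Multiplying by an element outside $N_0$ moves
$W$ to places where the test always succeeds.

For $R\subseteq M\times N$ and $\nu\in N$, the \emph{fibre} $R_\nu$ is
$\{m:(m,\nu)\in R\}$. We write $R^k$ for the product of $k$ copies
of~$R$.

\subsection{Lemma~\ref{lPhi}}

Let $N$ be the free commutative monoid on $s,b_2,b_3,\dots$, and let
$\Phi=N_0=\{1\}$. The \emph{degree} of a monomial $\nu$, or of a pair
$(m,\nu)$, is the number of factors $b_k$ in $\nu$, with multiplicity.
Define $R$ by
\[
 R_s=J,\qquad R_{b_ks^k}=J,\qquad R_{b_k^2s}=P_k\qquad(k\geq2).
\]
All other fibres are empty in degrees $0$ and $1$, and equal to $M$ in
degrees at least $2$. The set $R$ is stable. The set $J\times\{1\}$
includes no non-empty ideal, as multiplication by $(e,s)$ shows.

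Fix $i\geq2$, and let $C=R^i\lto R$ be the value of $c_i(p)$. Since
$(e,s)\in R$, every $(m,\nu)\in C$ satisfies $(m,\nu s^i)\in R$.
Consequently $C$ has no element of degree $0$, and its elements of degree
$1$ have the form $(m,b_ks^{k-i})$ with $m\in J$ and $k\geq i$.

We check that $(e,b_i)\in C$. Multiply it by an element of $R^i$.
\begin{enumerate}[(a)]
\item If that element has degree $0$, it lies in $J\times\{s^i\}$. The
      product lies in $J\times\{b_is^i\}\subseteq R$.
\item If it has degree $1$, its monomial is $b_ls^{l+i-1}$ for some
      $l\geq2$. The product has degree $2$ and $s$-exponent at least $3$,
      so the fibre is $M$.
\item Otherwise the product has degree at least $3$, and the fibre is $M$.
\end{enumerate}

The value of $\varphi_i(p)$ is $W\lto R$, where $W=CCR$. The set $W$
contains $(e,b_i^2s)$. All its elements have degree at least $2$, and
those of degree $2$ have the form
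\[
 (m',\ b_kb_l\,s^{k+l-2i+1}),\qquad m'\in J,\quad k,l\geq i .
\]
Multiply such a monomial by $\nu$. The result has the form $b_h^2s$ only
if $\nu=1$ and $k=l=h=i$. In all other cases the fibre of $R$ is $M$.
Hence $(m,\nu)\in W\lto R$ whenever $\nu\neq1$. Since $P_i$ is stable,
$(m,1)\in W\lto R$ exactly when $m\in P_i$. Thus $W\lto R=P_i^*$. \qed

\subsection{Lemma~\ref{lChi}}

Let $N$ be the free commutative monoid on $s,b$. Let $\Phi=\{1\}$ and
$N_0=\{s^j:j\geq0\}$. Degree now means the exponent of $b$. Define the
pole $R$ by
\[
 R_{s^j}=\begin{cases}J,&j\leq1,\\ \varnothing,&j\geq2,\end{cases}\qquad
 R_{bs^j}=\begin{cases}J,&j\leq2,\\ \varnothing,&j\geq3,\end{cases}\qquad
 R_{b^2s^j}=\begin{cases}M,&j\leq3,\\ P,&j\geq4,\end{cases}
\]
with fibre $M$ in degrees at least $3$. The set $R$ is stable and includes
$J\times\{1\}$. Since $\one^\bot=R$, we get
$\wn\one=(J\times\{1\})\lto R=R$.

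Let $C=R^2\lto R$ be the value of $c_2(\bot)$. Multiplication by
$(e,s^2)\in R^2$ shows that $C$ has no element of degree $0$, and that its
elements of degree $1$ lie in $J\times\{b\}$. Also $(e,b)\in C$. Indeed,
the elements of $R^2$ of degree $0$ lie in $J\times\{1,s,s^2\}$, and those
of degree $1$ have monomials $bs^j$ with $j\leq3$.

The value of $\chi$ is $W\lto R$, where $W=CCR^4$. The set $W$ contains
$(e,b^2s^4)$. All its elements have degree at least $2$, and those of
degree $2$ have their first coordinate in $J$. Therefore $W\lto R$
contains every pair of positive degree, and it contains $(m,s^j)$ exactly
when $m\in P$. Thus $W\lto R=P^*$. \qed

\subsection{Lemma~\ref{lRho}}

In the fourth power of the ring $\mathbb Z[\xi,\eta]/(\xi^2,\eta^2)$,
let $N$ consist of the ten elements
\[
\begin{array}{lllll}
1=(1,1,1,1), & x=(1,1,0,0), & y=(1,0,0,0), & y'=(0,1,0,0), & z=(0,0,0,0),\\
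t=(1,0,\xi,0), & t'=(0,1,\eta,0), & g=(0,0,\xi\eta,0), &
v=(0,\xi,0,0), & w=(0,0,0,1).
\end{array}
\]
The non-zero products of two elements other than $1$ are
\begin{gather*}
 x^2=x,\qquad xy=xt=y^2=yt=t^2=y,\qquad xy'=xt'=y'^2=y't'=t'^2=y',\\
 tt'=g,\qquad xv=y'v=t'v=v,\qquad w^2=w .
\end{gather*}
So $N$ is a commutative monoid under multiplication, and $I=\{v,w,z\}$ is
an ideal of $N$. Note that $g\nu=z$ for all $\nu\neq1$. Put $N_0=\{1\}$
and $\Phi=\{1,x,y,y',z\}$. The idempotent $w$ is deliberately left out of
$\Phi$. Define
\[
 E=(J\times\{1,x,y,y'\})\ \cup\ (P\times\{g\})\ \cup\ (M\times I).
\]
As $P$ is stable, $E$ is a submonoid, and it includes $J\times\Phi$. We
now compute in the resulting intuitionistic model, identifying formulas
with their values.

\smallskip\noindent\textbf{Step 1.} The value of $u=\top\lto\one$ is the
largest ideal included in $E$. Its fibres over $1,x,y,y'$ are ideals of
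$M$ included in $J$, so they are empty. Hence
\[
 M\times I\ \subseteq\ u\ \subseteq\ M\times(I\cup\{g\}).
\]
It follows that $uu=M\times\{w,z\}$ and that
$K_0=\oc u=E\,(J\times\{z\})=M\times\{z\}$.

\smallskip\noindent\textbf{Step 2.} An implication into $K_0$ is an
annihilator. The fibre of $u$ over $g$ does not matter, because every
$\nu\neq1$ annihilates $g$, while $1$ does not annihilate $v$. The
multiplication table gives
\[
\begin{array}{ll}
K_1=M\times(N\setminus\{1,w\}), & \oc K_1=(e,x)\,E,\\
K_2=M\times\{y,t,g,v,z\}, & \oc K_2=(J\times\{y\})\cup(M\times\{z\}),\\
K_3=M\times\{y',t',g,v,w,z\}, &
 \oc K_3=(J\times\{y'\})\cup(M\times\{v,z\}).
\end{array}
\]

\smallskip\noindent\textbf{Step 3.} For $j=2,3$, a pair $(m,\nu)$ belongs
to $\oc K_1\lto\oc K_j$ if and only if $(m,x\nu)\in\oc K_j$. Therefore
\begin{align*}
 T&=\oc K_1\lto\oc K_2=(J\times\{t,y\})\cup(M\times\{g,w,z\}),\\
 T'&=\oc K_1\lto\oc K_3=(J\times\{t',y'\})\cup(M\times\{v,g,w,z\}),\\
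 TT'&=(J\times\{g\})\cup(M\times\{w,z\}).
\end{align*}

\smallskip\noindent\textbf{Step 4.} We have $\rho=TT'\lto E$. If
$\nu\neq1$, then $(m,\nu)\,TT'\subseteq M\times I\subseteq E$. The
inclusion $(m,1)\,TT'\subseteq E$ holds exactly when $mJ\subseteq P$, that
is, when $m\in P$. Thus $\rho=P^*$. \qed

\subsection{Lemma~\ref{lPsi}}

For each $j\geq2$ consider the monomials in two commuting variables, $s_j$
of weight $1$ and $a_j$ of weight $j$. Identify two monomials if they have
the same weight, this weight is at least $2j$, and neither is $a_j^2$.
This is a congruence. Let $L_j$ be the quotient monoid.

Form $N$ from the $L_j$ by identifying their units and adding a zero $z$.
The product of non-units from different $L_j$ is $z$. Let
$\Phi=N_0=\{1\}$, and put
\[
 I=N\setminus\bigl(\{1\}\cup\{a_j,a_j^2:j\geq2\}\bigr).
\]
A product of two non-units lies in $I$ unless it is $a_j\cdot a_j$ for
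some $j$. Therefore
\[
 U=(M\times I)\ \cup\ \bigcup_{j\geq2}\bigl(P_j\times\{a_j^2\}\bigr)
\]
is an ideal of $M\times N$, and $E=U\cup\{(e,1)\}$ is a submonoid. Since
$E\neq M\times N$, the largest ideal included in $E$ is $U$. So $u$ has
the value $U$.

Note that $M\times I^k\subseteq U^k$, and that the second coordinate of an
element of $U^k$ is either $z$ or has weight at least $k$. Fix $i\geq2$,
and let $A=U^i\lto U^{2i}$ be the value of $\alpha_i$.
\begin{enumerate}[(a)]
\item \emph{The fibres of $A$ over $1$, and over $a_j$ with $j<i$, are
      empty.} Multiplying by $(e,s_i^i)$ or by $(e,s_j^i)$, respectively,
      gives weight less than $2i$.
\item \emph{The fibre over $a_j$ with $j>i$ is empty.} The monomial
      $a_js_j^i$ has weight less than $2j$, so it is identified with no
      other. Each of its divisors in $I\cup\{a_j^2\}$ contains $s_j$.
      Hence it is not a product of $2i$ such divisors, and
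      $(m,a_j)(e,s_j^i)\notin U^{2i}$.
\item \emph{The fibre over $a_i$ is $M$.} Let $(m',\nu)\in U^i$. If
      $\nu\notin L_i$, then $a_i\nu=z$. Otherwise $\nu$ has some weight
      $k\geq i$ and $\nu\neq a_i$, so $a_i\nu=s_i^{k+i}$. In both cases
      $a_i\nu\in I^{2i}$.
\end{enumerate}
These three facts give
\[
 M\times\{a_i^2\}\ \subseteq\ AA\ \subseteq\ M\times(I\cup\{a_i^2\}).
\]
The value of $\psi_i$ is $AA\lto U$. It contains $(m,\nu)$ whenever
$\nu\neq1$. It contains $(m,1)$ exactly when $mM\subseteq P_i$, that is,
when $m\in P_i$. Thus $\psi_i$ has the value $P_i^*$. \qed

\end{document}
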